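# Arbitrary Nanoscale Landscapes from Static 'Dark State' Optical Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonadiabatic potential of a Λ-type dark state consists of subwavelength barriers spaced by half a wavelength. We show that with more atomic levels, and time-independent light, this potential can be given any periodic shape. A zig-zag chain of $n$ ground states driven by standing waves reproduces any analytic one-dimensional potential of period $\lambda/2$, with an error exponentially small in $n$. It also gives an exactly $\lambda/2N$-periodic Kronig-Penney lattice. With general couplings and Raman detunings, every landscape of resolution $\lambda/2N$ is obtained exactly from $3N+1$ ground states in two dimensions and $O(N^{3/2})$ in three. These level numbers are optimal up to constant factors. We bound the effect of the decaying bright channels, and show that the one-dimensional lattices attain the best possible scaling of the photon scattering rate with $N$.

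---

A light shift follows the laser intensity, so its spatial structure is limited by the wavelength $\lambda$. The nonadiabatic, or geometric, potential of an atomic dark state (DS) [1] is free of this limit. Łącki, Baranov, Pichler and Zoller [2], and Jendrzejewski *et al.* [3], showed that in a Λ-system it forms barriers tens of nanometers wide. The resulting Kronig-Penney lattice has been observed [4]. Its barriers have a fixed profile and are $\lambda/2$ apart, so the band spacing remains of the order of the recoil energy.

Static extensions give particular further shapes. These include double and triple barriers [2,5], spin-dependent or modulated combs [6], two-dimensional arrays [7] and narrow wells [8]. Periodic lattices with shorter spacing follow from cyclic Raman couplings [9], or from adding a light shift to a chain of Λ-systems driven by phase-shifted standing waves [10]. Arbitrary DS landscapes have been proposed in one dimension by moving the barriers rapidly and averaging over time [11,12]. This stroboscopic method requires a window of driving frequencies and couples the lowest band to high bands, and heating limits it in practice [11,13]. Here we obtain arbitrary landscapes with no time dependence, in one, two and three dimensions, and determine how many atomic levels this takes.

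We measure lengths in $1/k=\lambda/2\pi$ and energies in $E_R=\hbar^2k^2/2m$, and set $\hbar=1$. Thus $\lambda/2$ corresponds to $\pi$. The letter $C$ denotes numerical constants. An atom with $n$ ground states is described in the rotating frame by

$$
H=-\nabla^2+\begin{pmatrix}\delta&\frac{\Omega}{2}M^\dagger(\mathbf r)\\ \frac{\Omega}{2}M(\mathbf r)&-\tilde\Delta\end{pmatrix},\qquad \tilde\Delta=\Delta+i\frac{\Gamma}{2}. \tag{1}
$$

Here $\delta$ is the diagonal matrix of Raman detunings, and $\Omega M$ is the matrix of Rabi frequencies. The excited states have detuning $\Delta$ and decay rate $\Gamma$. The entries of $M$ contain only wave numbers up to 1. The DS is the normalized solution of $MD=0$, which we require to be unique. In the Born-Oppenheimer (BO) approximation it sees the potential

$$
V_{\rm eff}=V_{na}+D^\dagger\delta D,\qquad V_{na}=|\nabla D|^2-|D^\dagger\nabla D|^2 . \tag{2}
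$$

All our constructions have $n-1$ excited states and a constant $D^\dagger\nabla D$, which a phase factor removes.

We begin with a zig-zag chain on Raman resonance, $\delta=0$. To each ground state $g_j$ we assign a standing wave

$$
f_j(x)=a_j\sin(x-x_j),\qquad 0\le x_0<\dots<x_{n-1}<\pi .
$$

The states are placed along the chain in the order $0,n-1,1,n-2,\dots$. Each pair of neighbors $g_i,g_j$ is coupled to its own excited state, with Rabi frequencies $\Omega f_i$ and $-\Omega f_j$. The DS is then $D_j\propto1/f_j$, and (Sec. A)

$$
V_{na}=\frac16\{h,x\}-\frac13,\qquad h(x)=\sum_j a_j^{-2}\cot(x-x_j), \tag{3}
$$

where $\{h,x\}=h'''/h'-\frac32(h''/h')^2$ is the Schwarzian derivative. The underlying identity is known from the density of zeros of random functions [14]. We use it here to design potentials.

As a first example, take $n=2N$ and $x_j=\pi j/2N$, with $a_j=1$ for even $j$ and $a_j=\epsilon<1$ for odd $j$. Equation (3) gives exactly

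$$
V_{na}=\frac{N^2\epsilon^2}{(\epsilon^2\cos^2Nx+\sin^2Nx)^2}+\frac{N^2-1}{3}. \tag{4}
$$

For $\epsilon\ll1$ this is a Kronig-Penney lattice with spacing $\lambda/2N$. All band gaps and hopping amplitudes are $N^2$ times those for $N=1$. The barriers have width $\ell=\epsilon/N$ and the full height $1/\ell^2$. In a stroboscopic comb of the same width, the duty cycle lowers the height by a factor $N$ [11].

Our main result solves the inverse problem (Sec. B). *Let $V$ be real and $\pi$-periodic, and analytic with $|V|\le V_*$ in the strip $|{\rm Im}\,x|\le\sigma\le1$. For every $n\ge16\max(\sqrt{V_*},1/\sigma)$ there is a zig-zag chain with $7/8\le a_j^2\le9/8$ such that*

$$
\max_{x\in\mathbb R}|V_{na}(x)-V(x)-V_0|\le Cn^2e^{-n\sigma/6}, \tag{5}
$$

*where $V_0$ is a constant. All singular values of $M(x)$ are at least $1/5n$.* The last statement keeps the DS separated from the bright states. To leading order the recipe is simple: the density of the nodes $x_j$ and the intensities $a_j^2$ both follow $\sqrt{V+V_0}$.

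Suppose that $V$ contains harmonics up to $e^{2iNx}$, so that its resolution is $\lambda/2N$. We may then take $\sigma=1/2N$ and $V_*=e\max|V|$. An error below $\eta N^2$, with $\eta<1$, requires only

$$
n=O\!\left(\sqrt{\max|V|}+N\log(2/\eta)\right). \tag{6}
$$

To first order in the amplitude of $V$, $n=N+1$ is enough.

We now turn to $d\le3$ dimensions, and allow each excited state to couple to all ground states. Let $V=\sum_{\mathbf p}V_{\mathbf p}e^{2i\mathbf p\cdot\mathbf r}$ be any real potential with integer $|p_i|\le N$. *With beams along the $2d$ axial directions and suitable Raman detunings, $V_{\rm eff}=V+{\rm const}$ holds exactly with $n=n_d$ ground states, where*

$$
n_1=N+1,\qquad n_2=3N+1,\qquad n_3=O(N^{3/2}). \tag{7}
$$

*Without detunings, $V_{na}=V+{\rm const}$ holds exactly with $n=O(n_d+\sqrt{n_dV_{\rm rms}})$*, where $V_{\rm rms}$ is the root mean square of $V$ (Sec. C). For $d>1$, Eq. (7) uses far fewer levels than the $(2N+1)^d$ Fourier components it controls. The reason is that each level carries one momentum, and each *pair* of levels supplies one Fourier component, as the antennas of a Mills cross do in radio astronomy [15].

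These level numbers cannot be reduced by more than constant factors (Sec. D). In one dimension, consider any periodic scheme (1), with any number of excited states. If $V_{\rm eff}$ crosses some value $2N$ times per length $\pi$, then

$$
n\ge1+N/2,\qquad n\ge1+\overline{\sqrt{V_{na}/2}}, \tag{8}
$$

where the bar is the spatial average. A purely nonadiabatic lattice $U\sin^2Nx$ with $U\ge N^2$ therefore needs $n\gtrsim N+\sqrt U$, even if a small relative error is allowed. This matches Eq. (6) at fixed accuracy. In $d$ dimensions, with $b$ fixed beam directions, exact realization of almost every target requires $2bn^2\ge(2N+1)^d$. Together with Eq. (8), this matches Eq. (7).

It remains to control the bright channels (Sec. E). Let $M^+$ be the pseudoinverse of $M$, and let $\psi$ be a normalized Bloch state of $-\nabla^2+V_{\rm eff}$ with energy $E$. Choose $\kappa\ge1$ with $\|M^+\|\le\kappa$ and $\|\delta\|,|E|\le\kappa^2$. For the low bands we can take $\kappa=5n$ in Eq. (5) and $\kappa=9N/\epsilon$ in Eq. (4). In the schemes of Sec. C, $\kappa$ is polynomial in $N$ and $V_{\rm rms}$.

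*For $\Omega\ge\max(\kappa^3,\kappa|\tilde\Delta|)$ there is a dressed state $\Phi$ with $\|\Phi-\psi D\|\le C\kappa^3/\Omega$ such that*

$$
\|e^{-iHt}\Phi-e^{-iEt}\Phi\|\le rt,\qquad \left|\sqrt{P(t)}-\sqrt{\gamma t}\right|\le rt . \tag{9}
$$

*Here $P(t)=\|\Phi\|^2-\|e^{-iHt}\Phi\|^2$ is the probability lost by spontaneous emission, and*

$$
\gamma\le C\,\Gamma\frac{\kappa^6}{\Omega^2},\qquad r\le C(\kappa^2+|\tilde\Delta|)\frac{\kappa^6}{\Omega^2}. \tag{10}
$$

These bounds hold for the full Hamiltonian, including the open bright channels. For the lattice (4) at fixed $\epsilon$ they give $\gamma=O(\Gamma N^6/\Omega^2)$. The same power was estimated for a single nanoscale trap in Ref. [8].

The power is optimal. Let $V$ be a symmetric one-dimensional lattice with one well per period, and let $\psi$ be the lowest state with nodes on the maxima. Every DS scheme that produces $V$, with any levels and detunings, has at leading order in $1/\Omega$

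$$
\gamma\ge\frac{\Gamma}{\mu^2\Omega^2}\left(\int|V'|\,\psi^2dx\right)^2,\qquad \mu=\max_x\|M(x)\| . \tag{11}
$$

Under the compression $V(x)\to N^2V(Nx)$, the right-hand side grows as $N^6$.

In a real atom, a $J\to J$ transition with integer $J$ contains a zig-zag chain with $n=J+1$ [2]. Eight ground states turn Eq. (4) into a lattice with spacing $\lambda/8$ and energy scales enhanced 16-fold. The model (1) assumes that each transition is addressed separately, which requires level splittings large compared with $\Omega$. It omits off-resonant couplings and collisions, and the total laser intensity grows in proportion to $n\Omega^2$. The constants in Eq. (5) are not optimized, so for realistic $n$ one should work directly with Eq. (3). The schemes behind Eq. (7) need up to $O(n^2)$ controlled couplings, and are at present results of principle.

In summary, the shape and spacing of static DS potentials can be chosen freely, at a cost in levels and laser intensity that is polynomial in the resolution. It remains open whether the level numbers (7) can be reached for deep landscapes in two and three dimensions without Raman detunings.

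---

# Supplemental Material

## A. Born-Oppenheimer channel of the zig-zag chain

### Nonadiabatic potential

The condition $MD=0$ says that $f_jD_j$ is independent of $j$. At most one $f_j$ vanishes at any point, so the DS is unique, real and smooth, with $D_j\propto\prod_{i\ne j}f_i$. Put $K=\sum_jf_j^{-2}=-h'$. Then $D_j=\pm K^{-1/2}/f_j$, and

$$
V_{na}=\frac1K\sum_j\left[(1/f_j)'\right]^2-\frac{K'^2}{4K^2}.
$$

We have $[(\csc x)']^2=\csc^4x-\csc^2x=\frac16(\csc^2x)''-\frac13\csc^2x$. The sum therefore equals $K''/6-K/3$, and

$$
V_{na}=\frac{K''}{6K}-\frac{K'^2}{4K^2}-\frac13,
$$

which is Eq. (3). Multiplying $h$ by a constant does not change the result.

For $h_2=\epsilon^2\cot x+\cot(x-\pi/2)$, the DS is proportional to $(\epsilon\cos x,-\sin x)$. Its potential is $V_2=\epsilon^2/(\epsilon^2\cos^2x+\sin^2x)^2$. Since $N\cot Nx=\sum_{l=0}^{N-1}\cot(x-\pi l/N)$, the $2N$-level chain of the main text has $h(x)\propto h_2(Nx)$. Hence $V_{na}=N^2[V_2(Nx)+\frac13]-\frac13$, which is Eq. (4).

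### Gap to the bright states

Assume that $a_j\ge a$, and that neighboring nodes (mod $\pi$) are at least $8\pi/9n$ apart. We show that

$$
\|M^+\|\le 9n/2a. \tag{A1}
$$

Fix $x$, let $x_i$ be the nearest node, and let $d_j$ be the cyclic distance between the indices $j$ and $i$. For $j\neq i$, the distance from $x$ to $x_j$ is at least half the distance from $x_i$ to $x_j$. Therefore $|f_j(x)|\ge8ad_j/9n$.

Our ordering puts cyclic neighbors at most two steps apart on the chain. The chain distance $l_j$ from $g_i$ to $g_j$ thus obeys $l_j\le2d_j$.

Since $D_i\ne0$, we can subtract a multiple of $D$ from any ground-state vector to obtain a vector $\chi$ with $\chi_i=0$. The components of $M\chi$ are the differences of $y_j=f_j\chi_j$ along the chain. Hardy's inequality states that $\sum_{l\ge1}|z_l|^2/l^2\le4\sum_{l\ge1}|z_l-z_{l-1}|^2$ if $z_0=0$. Applying it on both sides of $g_i$ gives

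$$
\|\chi\|^2\le\left(\frac{9n}{4a}\right)^2\sum_{j\ne i}\frac{|y_j|^2}{l_j^2}\le\left(\frac{9n}{2a}\right)^2\|M\chi\|^2,
$$

which proves Eq. (A1).

## B. Synthesis of a prescribed potential

We first find a phase $\theta$ for which $\cot\theta$ has almost the required Schwarzian derivative. We then replace $\cot\theta$ by the sum of its pole terms, which has the form (3).

### Construction of the phase

Write $\theta'=\rho=\nu e^{u}$ with $n/2\le\nu\le2n$. The chain rule gives $\{\cot\theta,x\}=2\rho^2+u''-\frac12u'^2$. The equation $\frac16\{\cot\theta,x\}-\frac13=V+V_0$, with $V_0=(\nu^2-1)/3$, then becomes

$$
u=F(u)\equiv\tfrac12\log[1+X(u)],\qquad X(u)=\nu^{-2}\left(3V-\tfrac12u''+\tfrac14u'^2\right).
$$

We iterate this map a finite number of times on shrinking strips, as in Neishtadt's averaging method [16].

Let $\tau=4/n$, so that $\nu\tau\ge2$. By assumption $3V_*/\nu^2\le1/20$. Suppose that $|u|\le1/20$ on a strip. On the strip whose half-width is smaller by $\tau$, Cauchy's estimates give $|u'|\le1/(20\tau)$ and $|u''|\le1/(10\tau^2)$. It follows that $|X|<1/15$ and $|F(u)|<1/20$ there. For two such functions the same estimates give

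$$
|F(u)-F(\tilde u)|\le\frac12\cdot\frac{15}{14}\cdot\frac{1+1/40}{(\nu\tau)^2}\sup|u-\tilde u|\le\frac14\sup|u-\tilde u| .
$$

Set $u_0=0$ and $u_{l+1}=F(u_l)$, and stop at $l_*=\lfloor n\sigma/8\rfloor$. The function $u=u_{l_*}$ is $\pi$-periodic and real on the real axis. It is analytic and bounded by $1/20$ for $|{\rm Im}\,x|\le\sigma/2$. On the real axis $|u_{l_*+1}-u_{l_*}|\le4^{-l_*}/20$, so

$$
\tfrac16\{\cot\theta,x\}-\tfrac13-V-V_0=\tfrac13\nu^2\left(e^{2u_{l_*}}-e^{2u_{l_*+1}}\right)=O(n^2e^{-n\sigma/6}). \tag{B1}
$$

The mean of $\rho$ depends continuously on $\nu$, and lies between $\nu e^{-1/20}$ and $\nu e^{1/20}$. We can therefore choose $\nu$ so that the mean equals $n$. Then $\theta(x)=\int_0^x\rho$ satisfies $\theta(x+\pi)=\theta(x)+n\pi$, and

$$
|\rho/n-1|\le e^{1/10}-1<1/8\qquad\text{for }|{\rm Im}\,x|\le\sigma/2. \tag{B2}
$$

### Nodes and amplitudes

Define the laser parameters by

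$$
\theta(x_j)=j\pi,\qquad a_j^2=\rho(x_j)/n,\qquad j=0,\dots,n-1 .
$$

By Eq. (B2), $7/8\le a_j^2\le9/8$, and the nodes are at least $8\pi/9n$ apart. Equation (A1) then gives $\|M^+\|\le5n$. We rescale $h$ so that $K=\sum_j\csc^2(x-x_j)/\rho(x_j)$.

Equation (B2) also gives $|{\rm Im}\,\theta|\ge\frac78n|{\rm Im}\,x|$. The only poles of $\cot\theta$ in the strip are therefore the $x_j$ (mod $\pi$). On the lines ${\rm Im}\,x=\pm\sigma/2$ we have $|\cot\theta\pm i|\le2q/(1-q)$, with $q=e^{-7n\sigma/8}\le e^{-14}$.

Integrating around one period of this strip, the residue theorem gives

$$
R(x)\equiv K(x)-\rho\csc^2\theta(x)=\frac1{2\pi i}\oint\cot\theta(y)\csc^2(y-x)\,dy .
$$

The vertical sides cancel. On the horizontal sides we may add $\pm i$ to $\cot\theta$, because $\csc^2$ integrates to zero over a period. We also have $\int_0^\pi|\csc(t+i\beta)|^2dt=\pi/(\sinh\beta\cosh\beta)\le\pi/\beta$ for $\beta>0$. Thus $R$ is analytic, and for $|{\rm Im}\,x|\le\sigma/4$

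$$
|R|\le\frac{8q}{(1-q)\sigma}\le nq .
$$

Now write $K=\rho\csc^2\theta\,(1+\xi)$ with $\xi=(R/\rho)\sin^2\theta$. For $|{\rm Im}\,x|\le1/n$ we have $|\xi|\le4q$. With $\zeta=\log(1+\xi)$, Cauchy's estimates on the real axis give $\zeta'=O(nq)$, $\zeta''=O(n^2q)$ and $\rho'/\rho=O(n)$. Since $\{h,x\}=(\log K)''-\frac12(\log K)'^2$,

$$
\{h,x\}-\{\cot\theta,x\}=\zeta''-\tfrac12\zeta'^2-\frac{\rho'}{\rho}\zeta'+2\rho\,\zeta'\cot\theta .
$$

The last term has no pole, because

$$
\xi'\cot\theta=(R/\rho)'\sin\theta\cos\theta+2R\cos^2\theta=O(nq).
$$

The difference of the two Schwarzian derivatives is therefore $O(n^2q)$. With Eqs. (3) and (B1), this proves Eq. (5).

### Shallow potentials

The uniform chain has $h=\cot nx$, with nodes $\pi j/n$ and residues $1/n$. Let $\phi=\sum_{0<|p|<n}\phi_pe^{2ipx}$ be small and real. Shift the nodes by $-\phi(x_j)/n$ and the residues by $-\phi'(x_j)/n^2$.

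The first variation of $h$ has the same principal parts as $-\phi\csc^2nx$, and both are bounded as ${\rm Im}\,x\to\pm\infty$. By Liouville's theorem they differ by a constant. To first order we thus have $\theta=nx+\phi$, and the Fourier components of $V_{na}$ change by

$$
\frac{4ip\,(n^2-p^2)}{3n}\,\phi_p .
$$

All harmonics up to $n-1$ can therefore be set independently.

## C. Exact landscapes in $d$ dimensions

### Momentum sets

Choose a connected set $S\subset\mathbb Z^d$ whose differences include every $\mathbf p$ with $|p_i|\le N$.

For $d=1$, take $\{0,\dots,N\}$. For $d=2$, take the T-shaped set

$$
\{(i,0):|i|\le N\}\cup\{(0,j):1\le j\le N\}.
$$

For $d=3$, put $Q=\lceil\sqrt N\rceil$ and take the union of

$$
S_1=\{(i,Ql,0):|i|\le N,\ |l|\le Q\},\qquad S_2=\{(0,j,z):0\le j<Q,\ 0\le z\le N\},
$$

and the connecting line $\{(0,j,0):|j|\le Q^2\}$. The differences $S_1-S_2$ cover the half cube $p_3\le0$, and their negatives cover the rest. The sizes of these sets are those in Eq. (7).

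Assign one ground state to each $\mathbf m\in S$, and one excited state to each edge of a spanning tree of $S$. For the edge from $\mathbf m$ to $\mathbf m+\hat{\mathbf e}_i$, let the row of a matrix $M_0$ be

$$
e^{-ir_i}\langle\mathbf m+\hat{\mathbf e}_i|-e^{ir_i}\langle\mathbf m| .
$$

The kernel of $M_0$ is spanned by the vector $v$ with components $v_{\mathbf m}=e^{2i\mathbf m\cdot\mathbf r}$.

Up to diagonal phases, $M_0$ is the incidence matrix of the tree. Summing differences along paths from a root and using the Cauchy-Schwarz inequality gives $\|M_0^+\|\le n$. Each row has two entries and each column at most eight, so $M_0$ and all its partial derivatives have norm at most 4.

### With Raman detunings

Let $c_{\mathbf p}$ be the number of ordered pairs in $S$ with difference $\mathbf p$. Define

$$
W_{\mathbf m\mathbf m'}=V_{\mathbf m'-\mathbf m}/c_{\mathbf m'-\mathbf m},
$$

with $V_{\mathbf p}=0$ outside the cube. This matrix is Hermitian and satisfies $v^\dagger Wv=V$. Its Hilbert-Schmidt norm is at most $V_{\rm rms}$.

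Diagonalize $nW=\mathcal U\delta\,\mathcal U^\dagger$ and set $M=M_0\,\mathcal U$. Then $D=\mathcal U^\dagger v/\sqrt n$. Both $D^\dagger\nabla D$ and $V_{na}$ are constant, and $D^\dagger\delta D=V$. This proves Eq. (7), with $\|\delta\|\le nV_{\rm rms}$.

### On Raman resonance

Here we add rapidly rotating components to the DS, in the spirit of Nash's embedding construction [17]. Take an integer $L\ge2$ with $L^2\ge3|S|V_{\rm rms}$. Use three copies of the tree, with momentum labels $S+tL\hat{\mathbf e}_1$ for $t=-1,0,1$. Levels in different copies are distinct even if their labels coincide. Join the three copies of one vertex by two straight paths, each with $L-1$ extra levels. The new tree has $n=3|S|+2(L-1)$ vertices, and defines $M_0$ and $v$ as before.

Let $G_0$ be diagonal, with entries $1/(6|S|)$ on the copies and $1/[4(L-1)]$ on the paths, so that ${\rm tr}\,G_0=1$. Set

$$
G=G_0+\frac1{8L^2}\,{\rm diag}(W,-2W,W,0),
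$$

where the blocks are the three copies and the paths. Our choice of $L$ ensures $G_0/2\le G\le3G_0/2$.

Take $M=M_0G^{-1/2}/\|G^{-1/2}\|$. Its kernel is spanned by $D=G^{1/2}v$. The condition number of $G$ is $O(n)$, so $\|M^+\|\le Cn^{3/2}$.

The matrix $G_0$ contributes constants to $D^\dagger D$, $D^\dagger\nabla D$ and $|\nabla D|^2$. On copy $t$, the vector $v$ carries the extra factor $e^{2itLr_1}$. The forms built from $W$ on this copy are therefore polynomials in $t$, of degree at most 0, 1 and 2, respectively. The coefficient of $t^2$ in the last one is $4L^2V$.

The weights $(1,-2,1)$ take the second difference in $t$, which removes all lower powers. Hence $D^\dagger D=1$, $D^\dagger\nabla D$ is constant, and $|\nabla D|^2=V+{\rm const}$. Equation (2) gives $V_{na}=V+{\rm const}$.

## D. Minimal number of ground states

In one dimension, let $M$ be periodic, with any period. Select $n-1$ rows that are independent at some point. Their maximal minors form a vector $\hat D$ that is proportional to $D$ and vanishes only at isolated points. It contains wave numbers up to $n-1$. Recall that a nonzero trigonometric polynomial with wave numbers up to $\omega$ has on average at most $\omega$ zeros per length $\pi$.

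For any constant $c$,

$$
|\hat D|^4(V_{\rm eff}-c)=|\hat D|^2|\hat D'|^2-|\hat D^\dagger\hat D'|^2+|\hat D|^2\hat D^\dagger(\delta-c)\hat D .
$$

The right-hand side has wave numbers up to $4(n-1)$. Thus $2N\le4(n-1)$, which is the first inequality in Eq. (8).

The projector $DD^\dagger$ moves on the unit sphere of Hermitian matrices with speed $\sqrt{2V_{na}}$. By the spherical Crofton formula [18], the length of this curve is $\pi$ times its mean number of intersections with a uniformly random hyperplane through the origin. These intersections are zeros of $\hat D^\dagger Y\hat D$ for a Hermitian matrix $Y$. There are at most $2(n-1)$ of them per length $\pi$. Hence $\overline{\sqrt{2V_{na}}}\le2(n-1)$, which is the second inequality.

In $d$ dimensions, a target with $|p_i|\le N$ is in linear one-to-one correspondence with its values on a grid of $(2N+1)^d$ points. Replace the rows of $M$ by $n-1$ generic constant linear combinations. This leaves the DS unchanged near every grid point. The grid values of $V_{\rm eff}$ are then smooth functions of at most $2bn(n-1)+n\le2bn^2$ real parameters. An additive constant is included, since it can be absorbed in $\delta$. If $2bn^2<(2N+1)^d$, the image of this map has measure zero.

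## E. Coupling to the bright channels and decay

### Upper bound

Norms of wave functions refer to one spatial period. In all our schemes, $M$ and its partial derivatives have norm at most 4. In the gauge $D^\dagger\nabla D=0$,

$$
\partial D=-M^+(\partial M)D,\qquad \partial M^+=-M^+(\partial M)M^++DD^\dagger(\partial M)^\dagger M^{+\dagger}M^+ .
$$

By induction, the derivatives of order $j\le6$ of $D$, $M^+$ and $V_{\rm eff}$ are bounded by $C\kappa^j$, $C\kappa^{j+1}$ and $C\kappa^{j+2}$, respectively. Differentiating $\nabla^2\psi=(V_{\rm eff}-E)\psi$ and integrating by parts then gives $\|\nabla^j\psi\|\le C\kappa^j$.

The vector $s=(-\nabla^2+\delta-E)(\psi D)$ satisfies $D^\dagger s=0$, by the BO eigenvalue equation. Define $\Phi=(\psi D+\chi_g,\ \chi_e)$, with

$$
\chi_e=-\frac2\Omega M^{+\dagger}s,\qquad \chi_g=-\frac2\Omega M^+(-\nabla^2-E-\tilde\Delta)\chi_e .
$$

We have $MM^+=1$ and $M^+M=1-DD^\dagger$. Therefore

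$$
\tfrac12\Omega M^\dagger\chi_e=-s,\qquad (H-E)\Phi=\big((-\nabla^2+\delta-E)\chi_g,\ 0\big). \tag{E1}
$$

The derivative bounds give

$$
\|\chi_e\|\le C\frac{\kappa^3}{\Omega},\qquad \|\chi_g\|\le C(\kappa^2+|\tilde\Delta|)\frac{\kappa^4}{\Omega^2}.
$$

They also give Eq. (10), with $\gamma=\Gamma\|\chi_e\|^2$ and $r=\|(H-E)\Phi\|$.

The error $\Xi(t)=e^{-iHt}\Phi-e^{-iEt}\Phi$ vanishes at $t=0$. Writing $\Xi_e$ for its excited part, it obeys

$$
\frac{d}{dt}\|\Xi\|^2\le-\Gamma\|\Xi_e\|^2+2r\|\Xi\| .
$$

Hence $\|\Xi\|\le rt$ and $\Gamma\int_0^t\|\Xi_e\|^2dt'\le r^2t^2$. Finally,

$$
P(t)=\Gamma\int_0^t\|e^{-iEt'}\chi_e+\Xi_e\|^2dt' ,
$$

and the triangle inequality gives Eq. (9). At fixed $t$ and $\Omega\to\infty$, $\sqrt{\gamma t}$ is of order $1/\Omega$ and $rt$ is of order $1/\Omega^2$. Thus $\gamma$ is the leading scattering rate.

### Lower bound

Consider any one-dimensional scheme with $V_{\rm eff}=V+{\rm const}$, in the gauge $D^\dagger D'=0$. At leading order its excited amplitude solves the first equation in (E1), whatever the number of excited states.

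Differentiating $MD=0$ gives $MD'=-M'D$. Bernstein's inequality for functions with wave numbers up to 1 gives $\|M'\|\le\mu$. It follows that

$$
|D'^\dagger s|=\tfrac12\Omega\,|(M'D)^\dagger\chi_e|\le\tfrac12\mu\Omega\,|\chi_e| . \tag{E2}
$$

We have $|D'|^2=V_{na}$, ${\rm Re}\,D'^\dagger D''=\frac12V_{na}'$ and ${\rm Re}\,D'^\dagger\delta D=\frac12(V-V_{na})'$. For real $\psi$ these give

$$
\psi\,{\rm Re}\,D'^\dagger s=\tfrac12V'\psi^2-(V_{na}\psi^2)' . \tag{E3}
$$

Let $\psi$ be the lowest state that vanishes on the maxima of $V$. By symmetry it is a Bloch state at the zone boundary.

Integrate Eq. (E3) from a maximum to the next minimum. There $V'\le0$, and $V_{na}\psi^2\ge0$ starts from zero, so both terms give nonpositive contributions. From a minimum to the next maximum, both contributions are nonnegative. Summing the absolute values over all these intervals and using Eq. (E2), we find

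$$
\int|V'|\psi^2dx\le\mu\Omega\int|\psi|\,|\chi_e|\,dx\le\mu\Omega\,\|\chi_e\| .
$$

With $\gamma=\Gamma\|\chi_e\|^2$, this is Eq. (11).
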